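# A short proof of the second-order validity of the profile sampler

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Kosorok showed that credible limits computed from a semiparametric profile likelihood lie within $O_P(1/n)$ of exact confidence limits. We give a short, self-contained proof under their hypotheses. It rests on one Taylor expansion and one pointwise bound on the posterior density. The bound holds on a random window that is defined so that the mass outside it is negligible, and whose rate of shrinkage is irrelevant. No tail lemma, density-based inversion of quantiles or Edgeworth expansion is needed.

## 1. Introduction

The profile sampler treats the profile likelihood of a parameter $\theta$ as an ordinary likelihood and multiplies it by a prior on $\theta$.

**Previous results.** Murphy and van der Vaart [5] proved a quadratic expansion of the log profile likelihood. Lee, Kosorok and Fine [4] deduced the first-order validity of the sampler. Cheng and Kosorok [1, Theorem 3] proved second-order validity when the nuisance parameter is estimable at rate $n^{-1/2}$. This is the theorem proved here.

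Their later papers extend it to slower nuisance rates and vector parameters [2] and to penalized likelihoods [3], following the same plan. I know of no other proof. The parametric Bernstein–von Mises approximation with rate $n^{-1/2}$ is classical [7]. The quantitative semiparametric results in [8, 9, 10] concern fully Bayesian posteriors, under different hypotheses.

**What is new.** The proof in [1] approximates the posterior on a window of radius $o(n^{-1/3})$, where the cubic error in the log-likelihood is small. It must then show that the mass outside this narrow window is negligible.

We reverse the order. We define the window to contain every point where the likelihood is not exponentially small, so the tail bound is immediate. On this window the error in the log density is at most

$$O_P(1)\,|\theta-\hat\theta|\,\bigl(1+n(\theta-\hat\theta)^2\bigr).$$

The factor $|\theta-\hat\theta|$ serves twice. It is uniformly small, which gives a Gaussian majorant. Integrated against that majorant, it gives the rate $n^{-1/2}$.

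| Task | In [1] | Here |
|---|---|---|
| Likelihood and estimator | Two no-bias expansions (Lemma 1), then two further Taylor expansions (Theorem 1) | One expansion of the submodel score; take its zero and its integral |
| Tails | Lemma 2.1, using a modified lemma of [4] | Definition of the window |
| Posterior | Lemma 2.2, then expansions of numerator and denominator (Theorem 2) | One pointwise inequality |
| Posterior quantile | Density expansion (Corollary 1) and the mean value theorem | Monotonicity |
| Exact level | Edgeworth expansion | The same monotonicity argument, with Berry–Esseen |

No result of [1]–[5] is used. The proof also gives the normal approximation in total variation. Section 4 shows that the existence statement of [1] remains true without its third-moment assumption.

**Borrowed ideas.** The sandwich inequality (8) is the device of Murphy and van der Vaart [5], also used in [1]. Absorbing a remainder into the quadratic term is classical in Bernstein–von Mises proofs; see [6]. The threshold $n^{-1/2}$ in Step 1 comes from the tail argument of [1, 4]. Testing a hypothesis at a near-maximizer is a standard device, as is Neyman–Pearson tie-breaking.

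## 2. Setting and theorem

Let $X_1,\dots,X_n$ be i.i.d. with law $P=P_{\theta_0,\eta_0}$, in a model indexed by $\Theta\times\mathcal H$. As in [1], $\theta$ is real. Write $\mathbb P_n$ for the empirical measure and $\mathbb G_n=\sqrt n(\mathbb P_n-P)$. The normalized log profile likelihood is

$$M_n(\theta)=\max_{\eta\in\mathcal H}\mathbb P_n\log\operatorname{lik}(\theta,\eta).$$

The maximum is attained at $\hat\eta_\theta$, and $\hat\theta$ maximizes $M_n$. For a prior probability density $\rho$ on $\Theta$, the *profile posterior* has density proportional to $\rho(\theta)e^{nM_n(\theta)}$.

We are given submodels $t\mapsto\eta_t(\theta,\eta)\in\mathcal H$, and we put

$$\ell(t,\theta,\eta)=\log\operatorname{lik}\bigl(t,\eta_t(\theta,\eta)\bigr)$$

on a neighbourhood $V$ of $(\theta_0,\theta_0,\eta_0)$. We may take $V$ to be a product of two open intervals and a ball. Subscripts on $\ell$ denote partial derivatives. Square brackets denote evaluation at $t=\theta=\theta_0$, so that $\ell_t[\eta]=\ell_t(\theta_0,\theta_0,\eta)$.

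The hypotheses are those of [1, Section 2 and Theorem 2].

**(A1)** $\theta_0$ is interior to the compact set $\Theta$, and $\eta_\theta(\theta,\eta)=\eta$.

**(A2)** The submodel is least favourable: $\ell_t[\eta_0]$ is the efficient score $\tilde\ell_0$, with $P\tilde\ell_0=0$ and $I=P\tilde\ell_0^2\in(0,\infty)$. The information identities $P\ell_{tt}[\eta_0]=-I$ and $P\ell_{t\theta}[\eta_0]=0$ hold.

**(A3)** For every random sequence $s_n=\theta_0+o_P(1)$, we have $\|\hat\eta_{s_n}-\eta_0\|=O_P(n^{-1/2}+|s_n-\theta_0|)$.

**(A4)** On $V$, the functions $\ell,\ell_t,\ell_{tt},\ell_{t\theta},\ell_{ttt},\ell_{tt\theta},\ell_{t\theta\theta}$ exist and are bounded in absolute value by some $F\in L_1(P)$.

**(A5)** $\mathbb G_n\ell_{tt}[\eta]$ and $\mathbb G_n\ell_{t\theta}[\eta]$ are $O_P(1)$, uniformly for $\eta$ near $\eta_0$.

**(A6)** For $\eta$ near $\eta_0$, with $\delta=\|\eta-\eta_0\|$,

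$$\mathbb G_n(\ell_t[\eta]-\tilde\ell_0)=O_P(\delta),\qquad P\ell_t[\eta]=O(\delta^2),$$

$$P(\ell_{tt}[\eta]-\ell_{tt}[\eta_0])=O(\delta),\qquad P(\ell_{t\theta}[\eta]-\ell_{t\theta}[\eta_0])=O(\delta).$$

**(A7)** For every random sequence $s_n$ in $\Theta$, if $M_n(s_n)-M_n(\hat\theta)=o_P(1)$, then $s_n=\theta_0+o_P(1)$.

**(A8)** $\rho(\theta_0)>0$, and $\rho$ is continuously differentiable near $\theta_0$.

Condition (A5) is the only consequence we need of the Donsker assumption in [1]. The first bound in (A6) applies to data-dependent $\eta$, as it does there.

The information identities in (A2) are counted in [1] as part of what the smoothness assumption provides. They are the usual Bartlett identities. Differentiating $P_{t,\eta_t(\theta,\eta_0)}\ell_t(t,\theta,\eta_0)=0$ in $t$ under the integral sign gives the first. Differentiating along $t=\theta$ then gives the second, because the ordinary score for $\theta$ has inner product $I$ with its projection $\tilde\ell_0$.

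Stochastic orders are taken in outer probability, and a random sequence is any sequence of functions of the data. "With high probability" means with probability tending to one.

An exact level requires some continuity in the data. In [1], $\tilde\ell_0(X)$ is assumed "nondegenerate", which Remark 6 there explains in terms of $X$ having an absolutely continuous component. We use the following condition.

**(N)** For some real measurable $\psi$, the law of $\psi(X_1)$ is not purely discrete.

This holds if $\tilde\ell_0(X_1)$ is not purely discrete, or if $X_1$ has an absolutely continuous component. Section 4 shows that some such condition is necessary.

Put

$$\sigma=I^{-1/2},\qquad T_n=\sqrt n(\hat\theta-\theta_0),\qquad Z_n=I^{-1}\sqrt n\,\mathbb P_n\tilde\ell_0 .$$

Let $f_n$ be the profile posterior density of $\sqrt n(\theta-\hat\theta)$, and let $\kappa_{n\alpha}$ be its $\alpha$-quantile. Let $\phi_\sigma$ be the $N(0,\sigma^2)$ density, $\Phi$ the standard normal distribution function, and $z_\alpha=\Phi^{-1}(\alpha)$.

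**Theorem.** *Assume (A1)–(A8) and fix $\alpha\in(0,1)$.*

*(a) $T_n-Z_n=O_P(n^{-1/2})$.*

*(b) $\|f_n-\phi_\sigma\|_1=O_P(n^{-1/2})$ and $\kappa_{n\alpha}=\sigma z_\alpha+O_P(n^{-1/2})$.*

*(c) Assume also $P|\tilde\ell_0|^3<\infty$ and (N). For all large $n$ there is a function $\hat\kappa_{n\alpha}$ of the data such that*

$$\Pr\bigl(\sqrt n(\hat\theta-\theta_0)\le\hat\kappa_{n\alpha}\bigr)=\alpha,\qquad \hat\kappa_{n\alpha}-\kappa_{n\alpha}=O_P(n^{-1/2}).\tag{1}$$

*It has the form $\hat\kappa_{n\alpha}=T_n-Z_n+q_n$, where $|q_n-\sigma z_\alpha|\le Cn^{-1/2}$ at every sample point, for a constant $C$. Without (N), the same holds if $q_n$ may also depend on an independent uniform variable.*

Statement (1) is Theorem 3 of [1]. As in that paper, $\hat\kappa_{n\alpha}$ is a theoretical benchmark whose definition involves the true law $P$.

## 3. Proof

Replacing $\theta$ by $\sqrt I(\theta-\theta_0)$ preserves the hypotheses and the conclusions. So we assume $\theta_0=0$ and $I=\sigma=1$.

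We use the following observation twice.

**Worst-point principle.** *Let $Y_n$ be a random $[0,\infty]$-valued function on a nonempty random set $S_n$. If $Y_n(s_n)=O_P(1)$ for every random choice $s_n\in S_n$, then $\sup Y_n=O_P(1)$. The same holds with $o_P$ in place of $O_P$.*

To prove it, choose $s_n$ with $2Y_n(s_n)\ge\min(\sup Y_n,\,n)$.

(A reader who prefers to state the hypotheses for measurable sequences only may assume joint measurability in the data and the parameter. The von Neumann–Aumann selection theorem then makes this choice measurable for the completed $\sigma$-field.)

### Step 1. The window

Define

$$r_n=n^{-1/4}+\sup\bigl\{|\theta-\hat\theta|:\ \theta\in\Theta,\ M_n(\theta)\ge M_n(\hat\theta)-n^{-1/2}\bigr\},$$

$$J_n=\Theta\cap[\hat\theta-r_n,\hat\theta+r_n].$$

By (A7), every random choice of $\theta$ satisfying the condition in braces is $o_P(1)$. In particular $\hat\theta=o_P(1)$, and the worst-point principle gives $r_n=o_P(1)$. So with high probability $J_n$ is the whole interval $[\hat\theta-r_n,\hat\theta+r_n]$. By definition,

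$$e^{n(M_n(\theta)-M_n(\hat\theta))}\le e^{-\sqrt n}\qquad(\theta\in\Theta\setminus J_n).\tag{2}$$

### Step 2. One Taylor expansion

Let $m_s(t)=\mathbb P_n\ell(t,s,\hat\eta_s)$. By the definition of $M_n$ and (A1),

$$m_s(t)\le M_n(t),\qquad m_s(s)=M_n(s).\tag{3}$$

Let $t=t_n$ and $s=s_n$ be any $o_P(1)$ sequences in $\Theta$. Put $\eta=\hat\eta_s$ and $d=n^{-1/2}+|t|+|s|$. By (A3), $\|\eta-\eta_0\|=O_P(d)$, so $(t,s,\eta)\in V$ with high probability. Taylor's formula in the two real arguments and (A4) give

$$\bigl|\ell_t(t,s,\eta)-\ell_t[\eta]-t\,\ell_{tt}[\eta]-s\,\ell_{t\theta}[\eta]\bigr|\le\tfrac12F\,(|t|+|s|)^2 .$$

Writing $\mathbb P_n=P+n^{-1/2}\mathbb G_n$, we read off from (A2), (A5) and (A6) that

$$\mathbb P_n\ell_t[\eta]=\mathbb P_n\tilde\ell_0+O_P(d^2),\qquad \mathbb P_n\ell_{tt}[\eta]=-1+O_P(d),\qquad \mathbb P_n\ell_{t\theta}[\eta]=O_P(d).$$

Since $\mathbb P_nF=O_P(1)$, it follows that

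$$m_s'(t)=\mathbb P_n\tilde\ell_0-t+O_P(d^2).\tag{4}$$

By (3), $\hat\theta$ maximizes $m_{\hat\theta}$, so $m_{\hat\theta}'(\hat\theta)=0$ with high probability. Thus (4) with $t=s=\hat\theta$ reads

$$\hat\theta=\mathbb P_n\tilde\ell_0+O_P(n^{-1}+\hat\theta^2).$$

Here $\mathbb P_n\tilde\ell_0=O_P(n^{-1/2})$ and $\hat\theta^2=o_P(1)|\hat\theta|$. Hence $\hat\theta=O_P(n^{-1/2})$, and therefore

$$\hat\theta=\mathbb P_n\tilde\ell_0+O_P(n^{-1}).\tag{5}$$

This proves (a).

Substitute (5) into (4) and use $d\le O_P(n^{-1/2})+|t-\hat\theta|+|s-\hat\theta|$. This shows that the ratio

$$Y_n(t,s)=\frac{|m_s'(t)+t-\hat\theta|}{n^{-1}+(t-\hat\theta)^2+(s-\hat\theta)^2}\tag{6}$$

is $O_P(1)$ along every random choice $(t,s)\in J_n^2$. Here we set $Y_n=\infty$ where $(t,s,\hat\eta_s)\notin V$. By the worst-point principle,

$$K_n:=\sup_{J_n^2}Y_n=O_P(1).\tag{7}$$

### Step 3. The posterior

Write $h=\theta-\hat\theta$ and $u=\sqrt n\,h$. The density $f_n$ is proportional to

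$$w(u)=\frac{\rho(\theta)}{\rho(\hat\theta)}\,e^{n(M_n(\theta)-M_n(\hat\theta))},$$

where $w=0$ for $\theta\notin\Theta$. We compare $w$ with $g(u)=e^{-u^2/2}$.

By (A8), $\log\rho$ is $L$-Lipschitz on some neighbourhood of $0$. Put $B_n=2K_n+L=O_P(1)$. With high probability, $[\hat\theta-r_n,\hat\theta+r_n]$ lies in $\Theta$ and in that neighbourhood, and $B_nr_n\le1/4$. We work on this event.

For $\theta\in J_n$, (3) gives

$$m_{\hat\theta}(\theta)-m_{\hat\theta}(\hat\theta)\ \le\ M_n(\theta)-M_n(\hat\theta)\ \le\ m_\theta(\theta)-m_\theta(\hat\theta).\tag{8}$$

Both outer terms have the form $\int_{\hat\theta}^{\theta}m_s'(t)\,dt$ with $s\in\{\hat\theta,\theta\}$. By (6) and (7), each differs from $-h^2/2$ by at most $K_n|h|(n^{-1}+2h^2)$. Multiplying by $n$ and adding the contribution of the prior, we obtain

$$|\log w(u)+u^2/2|\le B_n|h|\,(1+u^2)\qquad(\theta\in J_n).\tag{9}$$

Since $B_n|h|\le1/4$, both $\log w(u)$ and $\log g(u)$ are at most $(1-u^2)/4$. Now use $|e^a-e^b|\le|a-b|e^{\max(a,b)}$ and $|h|=|u|/\sqrt n$:

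$$|w(u)-g(u)|\le\frac{B_n}{\sqrt n}\,|u|(1+u^2)\,e^{(1-u^2)/4}\qquad(|u|\le\sqrt n\,r_n).\tag{10}$$

Outside the window, (2), $\int\rho=1$ and $\sqrt n\,r_n\ge n^{1/4}$ give

$$\int_{|u|>\sqrt n r_n}(w+g)\,du\le\frac{\sqrt n\,e^{-\sqrt n}}{\rho(\hat\theta)}+2e^{-\sqrt n/2}.\tag{11}$$

Hence $\|w-g\|_1=O_P(n^{-1/2})$. Since $\int g=\sqrt{2\pi}$, the triangle inequality through $w/\sqrt{2\pi}$ yields

$$\|f_n-\phi_1\|_1\le\frac{\bigl|\int w-\int g\bigr|+\|w-g\|_1}{\sqrt{2\pi}}\le\frac{2\|w-g\|_1}{\sqrt{2\pi}}=O_P(n^{-1/2}).$$

### Step 4. The two quantiles

Let $c=3/\phi_1(z_\alpha)$, so that $\Phi(z_\alpha\pm c\varepsilon)=\alpha\pm3\varepsilon+o(\varepsilon)$. For all sufficiently small $\varepsilon>0$, every distribution function $G$ with $\sup|G-\Phi|\le\varepsilon$ therefore satisfies

$$G(z_\alpha-c\varepsilon)\le\alpha-\varepsilon,\qquad G(z_\alpha+c\varepsilon)\ge\alpha+\varepsilon.\tag{12}$$

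First apply (12) to the distribution function of $f_n$, with $\varepsilon=n^{-1/2}+\|f_n-\phi_1\|_1$. By monotonicity, $|\kappa_{n\alpha}-z_\alpha|\le c\varepsilon$ with high probability. This completes (b).

Next apply (12) to the law of $Z_n$. The Berry–Esseen theorem [11, §XVI.5] states that for i.i.d. variables $\xi_i$ with mean $0$ and variance $1$,

$$\sup_x\Bigl|\Pr\Bigl(n^{-1/2}\sum_{i\le n}\xi_i\le x\Bigr)-\Phi(x)\Bigr|\le\frac{3E|\xi_1|^3}{\sqrt n}.$$

So with $\varepsilon_n=3P|\tilde\ell_0|^3/\sqrt n$ and $q^\pm=z_\alpha\pm c\varepsilon_n$, we have for large $n$

$$\Pr(Z_n\le q^-)\le\alpha-\varepsilon_n,\qquad \Pr(Z_n\le q^+)\ge\alpha+\varepsilon_n.\tag{13}$$

We want $q_n\in[q^-,q^+]$ with $\Pr(Z_n\le q_n)=\alpha$. If the distribution function of $Z_n$ takes the value $\alpha$, a constant $q_n$ will do. This is the choice made in [1].

In general we break ties. Let $U$ be the first of $\psi(X_1),\dots,\psi(X_n)$ that is not an atom of the law of $\psi(X_1)$, and let $U=\infty$ if there is none. Then $U$ has no finite atom, and by (N), $\Pr(U=\infty)=p^n$ for some $p<1$. Without (N), let $U$ be the auxiliary uniform variable and put $p=0$.

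For real $x$, set $q_n=q^+$ if $U\le x$, and $q_n=q^-$ otherwise. Then $\Pr(Z_n\le q_n)$ is continuous in $x$. By (13), its limit as $x\to-\infty$ is less than $\alpha$. Its limit as $x\to\infty$ is at least $\alpha+\varepsilon_n-p^n$, which exceeds $\alpha$ for large $n$. So some $x$ gives exactly $\alpha$.

Finally put $\hat\kappa_{n\alpha}=T_n-Z_n+q_n$. Then

$$\Pr(T_n\le\hat\kappa_{n\alpha})=\Pr(Z_n\le q_n)=\alpha,$$

and by (a) and (b),

$$\hat\kappa_{n\alpha}-\kappa_{n\alpha}=(T_n-Z_n)+(q_n-z_\alpha)+(z_\alpha-\kappa_{n\alpha})=O_P(n^{-1/2}).\qquad\blacksquare$$

## 4. Complements

Nothing in this section is needed for the theorem.

**Confidence intervals.** Let $\tau_{n\alpha}=\hat\theta+\kappa_{n\alpha}/\sqrt n$ be the posterior $\alpha$-quantile of $\theta$, and put $\lambda_{n\alpha}=\hat\theta-\hat\kappa_{n\alpha}/\sqrt n$. Since $z_{1-\alpha}=-z_\alpha$, the theorem gives

$$\Pr(\lambda_{n\alpha}\le\theta_0)=\alpha,\qquad \lambda_{n\alpha}=\tau_{n,1-\alpha}+O_P(n^{-1}).$$

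For $\alpha<\beta$ and large $n$, the sure bound on $q_n$ gives $\lambda_{n\beta}<\lambda_{n\alpha}$ at every sample point. Thus $[\lambda_{n\beta},\lambda_{n\alpha})$ has coverage exactly $\beta-\alpha$. Its endpoints are within $O_P(n^{-1})$ of those of the credible interval $[\tau_{n,1-\beta},\tau_{n,1-\alpha}]$.

**The other posterior results of [1].** The total variation bound in (b) implies Theorem 2 there, which concerns distribution functions. Inequality (10), together with $\int w=\sqrt{2\pi}+O_P(n^{-1/2})$, gives Corollary 1 on densities. For Corollary 2 on moments, insert a factor $|u|^k$ when integrating (10) and in (11). The tail remains negligible because $w$ vanishes for $|u|>\sqrt n\operatorname{diam}\Theta$.

**The intermediate zone.** The printed proof of [1, Lemma 2.1] bounds the mass outside a window of fixed radius, and then passes to a radius $o(n^{-1/3})$. A diagonal argument gives only some radius tending to zero, with no rate. The zone between the two radii therefore needs a further estimate. In our proof (10) and (11) cover the whole line, so no such zone arises.

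**Some continuity is necessary.** Take the Bernoulli model with $\Theta=[1/4,3/4]$, $\theta_0=1/2$, a uniform prior and no nuisance parameter. Then (A1)–(A8) hold, and $\tilde\ell_0=\pm2$ is bounded and nonconstant. Every event determined by the data has probability $k/2^n$ for an integer $k$, so level $0.95$ is never attained. Hence, without randomization, "nondegenerate" in [1] cannot mean merely "nonconstant".

**The bare existence statement needs less.** If one asks only for (1), and not for the explicit form of $\hat\kappa_{n\alpha}$, both the third moment and the Berry–Esseen theorem can be dropped.

**Proposition.** *Assume (N) and $\Pr(T_n\le\kappa_{n\alpha})\to\alpha$. Then for large $n$ there is a function $\hat\kappa_{n\alpha}$ of the data with*

$$\Pr(T_n\le\hat\kappa_{n\alpha})=\alpha,\qquad \Pr(\hat\kappa_{n\alpha}\ne\kappa_{n\alpha})\to0 .$$

*In particular, (1) holds under (A1)–(A8) and (N) alone.*

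*Proof.* Let $D=\{T_n\le\kappa_{n\alpha}\}$, let $U$ be as in Step 4, and take $n$ so large that $p^n<\min(\alpha,1-\alpha)$. Define

$$E=\begin{cases}D\cup\{U\le x\}&\text{if }\Pr(D)<\alpha,\\ D&\text{if }\Pr(D)=\alpha,\\ D\setminus\{U\le x\}&\text{if }\Pr(D)>\alpha.\end{cases}$$

By continuity, $x$ can be chosen so that $\Pr(E)=\alpha$. Let $\hat\kappa_{n\alpha}$ equal $T_n$ on $E\setminus D$, $T_n-1$ on $D\setminus E$, and $\kappa_{n\alpha}$ elsewhere. Then $\{T_n\le\hat\kappa_{n\alpha}\}=E$, and

$$\Pr(\hat\kappa_{n\alpha}\ne\kappa_{n\alpha})\le|\Pr(D)-\alpha|\to0.$$

A variable that vanishes with high probability is $O_P(n^{-1/2})$, so (1) follows. Under (A1)–(A8), the hypothesis $\Pr(D)\to\alpha$ follows from (a), (b) and the central limit theorem. $\blacksquare$

Thus (1), read literally, already follows from first-order validity. The second-order content of Cheng and Kosorok's result lies in the expansions (a) and (b) and in the explicit form of the benchmark in (c). Section 3 proves all of these.
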